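\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathscr C}
\newcommand{\Sch}{\mathscr S}
\newcommand{\Rf}{\mathbf{Ref}}
\newcommand{\kref}{k\text{-}\mathbf{Ref}}
\newcommand{\rref}{\rho\text{-}\mathbf{Ref}}
\newcommand{\Cref}{\mathscr C\text{-}\mathbf{Ref}}
\newcommand{\Ds}{\mathbf{Ds}}
\newcommand{\RR}{\mathbf R}
\newcommand{\Cco}{C^\infty_{co}}
\newcommand{\oc}{{!}}
\newcommand{\cd}{\bar{\mathsf d}}
\newcommand{\cc}{\bar{\mathsf c}}
\newcommand{\cw}{\bar{\mathsf w}}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1:} #2\par}

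\begin{document}
\title[Smooth models of Differential Linear Logic]{Smooth models of Differential Linear Logic based on Fubini's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dabrowski and Kerjean built classical models of Differential Linear Logic on $k$-reflexive spaces and on reflexive Mackey-complete Schwartz or nuclear spaces. We give one short proof for all these models. A set equipped with plots, and with a space of functions stable under differentiation and integration, has a dual of the same kind. Fubini's theorem shows that this dual is reflexive. Tensor products, colimits and exponentials are then biduals of explicit sets. A single comparison lemma identifies them with the original constructions, based on the $\varepsilon$-product and on spaces of distributions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Linear logic \cite{Gir} takes its vocabulary from linear algebra, and Differential Linear Logic (DiLL) \cite{ER} adds that of calculus. One therefore looks for models in which formulas are topological vector spaces, linear proofs are continuous linear maps, and general proofs are smooth maps.

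Two requirements compete. Calculus needs some completeness, while an involutive negation needs every space to equal its bidual. Blute, Ehrhard and Tasson \cite{BET} met the first requirement with the convenient vector spaces of \cite{FK,KM}, and obtained an intuitionistic model. Kerjean \cite{Ker} met the second with weak topologies, but her non-linear proofs are sequences of monomials. Dabrowski and Kerjean \cite{DK} met both. We collect their results on these models \cite[\S\S4.1, 5.6, 6.4, 7.3, 7.4]{DK} in one statement. The notation is recalled in section~\ref{sec:prelim}.

\begin{theorem}[Dabrowski--Kerjean]\label{main}
Let $\Rf$ be one of the categories $\kref$, $\rref$, $\Cref$, and let $G\mapsto G^\perp$ be the corresponding duality.
\begin{enumerate}
\item $\Rf$ is a complete and cocomplete $*$-autonomous category with dualizing object $\R$, and
\[E\otimes F=(E^\perp\varepsilon F^\perp)^\perp,\qquad E\multimap F=(E^\perp\varepsilon F)^{\perp\perp}.\]
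It is stable under locally convex products, and $\kref$ is also stable under direct sums. The $*$-autonomous categories $\rref$ and $\Cref$ are isomorphic.
\item $\Cref$ is a Seely category for $\oc E=C^\infty_\CC(E)^\perp$. Its Kleisli maps are the conveniently smooth maps.
\item $\kref$ with $\oc E=\Cco(E)^\perp$, and $\Cref$ with $\oc E=C^\infty_{\Cref}(E)^\perp$, are Seely categories with biproducts and models of DiLL. Their Kleisli maps are the maps of class $\Cco$ and $C^\infty_{\Cref}$ respectively. Codereliction is the transpose of $f\mapsto df(0)$.
\end{enumerate}
\end{theorem}

The only earlier proof we know is that of \cite{DK}. It shows by transfinite induction that completed duals are reflexive. It then proves associativity of $\varepsilon$ and commutativity of a double negation monad, separately for two notions of completeness. Differentiation is added through a theory of models of differential $\lambda$-tensor logic and a categorical Fa\`a di Bruno formula.

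We avoid these steps by two observations. First, completeness can be expressed as stability under derivatives and integrals. The completion of a dual is then a stable hull inside a space of functions, and reflexivity follows because two integrations commute (Theorem~\ref{duality}). Second, the condition on smooth maps needed for DiLL only has to be imposed on the \emph{first} derivative (Lemma~\ref{exp}). This makes composition and the Seely isomorphism immediate.

Sections~\ref{sec:star} and~\ref{sec:dill} build the models and use no locally convex topology. The other sections check that these are exactly the models of Theorem~\ref{main}. We use textbook functional analysis and three basic facts from \cite{KM}, but no result of \cite{DK}. The dialogue categories of \cite{DK} are not needed, and the appendix recovers them as a consequence.

Several ingredients have a history. Duality through pairs goes back to Barr and Chu \cite{Barr}, and orthogonality is studied in \cite{HS}. A link with the Chu construction is already suggested in \cite{DK}. The closest constructions we know are Geoffroy's convex quasi-Borel spaces \cite{Geo}, which are dual pairs with paths and integrals (see also \cite{EG}), and Peterseim's $*$-autonomous category of paired linear $hk$-spaces \cite{Pet}. Both were designed for integration rather than differentiation. Plots come from diffeology \cite{IZ}, and calculus on compact sets from \cite{Seip,Meise}. Generating a free space by Dirac masses is due to Fr\"olicher and Kriegl \cite{FK}, and checking the rules of DiLL on Dirac masses follows \cite{BET}.

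\subsection{A first look at the connectives}
Every positive connective is obtained in the same way. We choose a set $X$ and a space $X'$ of smooth functions on it. The connective is the smallest space of functionals on $X'$ that contains the Dirac masses and is stable under differentiation and integration.
\begin{center}
\begin{tabular}{l|l|l}
connective & $X$ & $X'$\\ \hline
$E\otimes F$ & $E\times F$ & smooth functions lying separately in $E'$ and $F'$\\
$\oc E$ for LL & $E$ & all smooth functions\\
$\oc E$ for DiLL & $E$ & smooth functions with $df(x)\in E'$ for all $x$
\end{tabular}
\end{center}
Testing smoothness on $\R^n$ gives $\rref$ and $\Cref$. Allowing an extra compact parameter gives $\kref$.

\part{Models of MALL}

\section{Preliminaries}\label{sec:prelim}

\subsection{Reminder on locally convex spaces}
Scalars are real, and lcs means separated locally convex space. We refer to \cite{Jar} for duality theory. A \emph{disk} is an absolutely convex set, and $E_B$ is the normed space spanned by a bounded disk $B$. We write $E'_c$ and $E'_\mu$ for the dual with uniform convergence on compact disks and on weakly compact disks, and $E_\mu$ for $E$ with its Mackey topology. Schwartz's product $E\varepsilon F$ is $L(E'_c,F)$ with uniform convergence on equicontinuous sets.

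A lcs is \emph{Mackey-complete} if $E_B$ is a Banach space for every closed bounded disk $B$. This depends only on the bounded sets. It is \emph{$k$-quasi-complete} if closed disked hulls of compact sets are compact. This implies Mackey-completeness \cite[5.1.11]{PB}. We treat two cases at once.
\begin{center}
\begin{tabular}{l|l|l}
 & case $k$ & case $\rho$\\ \hline
the class $\KK$ & nonempty compact spaces & the one-point space\\
\emph{$\KK$-complete} & $k$-quasi-complete & Mackey-complete\\
\emph{small} set & compact & compact in a Banach space $E_B$
\end{tabular}
\end{center}
Compact spaces are Hausdorff. In a $\KK$-complete space, the closed disked hull of a small set is small. We write $\widehat E$ for the intersection of the $\KK$-complete subspaces of the completion $\widetilde E$ that contain $E$.

A map is \emph{conveniently smooth} if it preserves smooth curves. We use the following facts from \cite{KM}.
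\begin{itemize}
\item[(C1)] A lcs is Mackey-complete iff every smooth curve has an antiderivative, iff every scalarly smooth curve is smooth (2.14).
\item[(C2)] If $n^j(x_n-x)$ is bounded for each $j$, some smooth curve has $c(1/n)=x_n$ and $c(0)=x$ (2.8). A linear form that is smooth along smooth curves is bounded (2.11).
\item[(C3)] A map $f$ between Mackey-complete spaces is conveniently smooth iff it preserves scalarly smooth maps defined on the spaces $\R^n$. Then $(x,h)\mapsto df(x)h$ is conveniently smooth and linear in $h$ (3.4, 3.18).
\end{itemize}

\subsection{Test spaces}
A \emph{test space} is a product $T=K\times\R^n$ with $K\in\KK$. Let $\OO(T)$ be the space of functions whose derivatives $\partial^\alpha$ in the real variables all exist and are continuous on $T$. It carries the topology of compact convergence of each derivative. A \emph{reparametrization} is a map $(k,t)\mapsto(a(k),b(k,t))$ between test spaces, where $a$ is continuous and the components of $b$ lie in $\OO$. Reparametrizations preserve $\OO$.

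A \emph{distribution} on $T$ will mean a functional $\nu(\phi)=\int\partial^\alpha\phi\,dm$, where $m$ is a signed Radon measure with compact support. Differentiation under the integral sign and Fubini's theorem give, for $\phi\in\OO(S\times T)$,
\begin{equation}\tag{F}\label{F}
\big(s\mapsto\nu_t\,\phi(s,t)\big)\in\OO(S),\qquad \mu_s\nu_t\,\phi(s,t)=\nu_t\mu_s\,\phi(s,t).
\end{equation}
A map $p$ from $T$ to a lcs $E$ is \emph{regular} if all its weak derivatives $\partial^\alpha p$ exist in $E$ and are continuous. By the mean value theorem they are then strong derivatives.

\begin{lemma}\label{regular}
Let $E$ be a lcs, assumed $\KK$-complete in (a) and (b), and let $p:T\to E$.
\begin{itemize}
\item[(a)] If $\ell\circ p\in\OO(T)$ for all $\ell\in E'$, the weak derivatives of $p$ exist in $E$. In case $\rho$, $p$ is regular.
\item[(b)] If $p$ is regular, it sends compact sets to small sets. For each distribution $\nu$ there is $\nu(p)\in E$ with $\ell(\nu(p))=\nu(\ell\circ p)$ for all $\ell\in E'$.
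\item[(c)] If $p$ is regular and $u:E\to\OO(S)$ is continuous and linear, then $(s,t)\mapsto u(p(t))(s)$ lies in $\OO(S\times T)$.
\end{itemize}
\end{lemma}
\begin{proof}
Derivatives exist by (C1), applied repeatedly along lines. In case $\rho$ they are weakly bounded on balls, so each of them is Lipschitz from any ball into some $E_B$. This proves (a) and the first part of (b), which is trivial in case $k$. A continuous function on a compact space has weak integrals when its range has compact closed convex hull \cite[3.27]{Rud}, and this gives $\nu(p)$. In (c), the partial derivatives are the jointly continuous functions $\partial^\beta[u(\partial^\alpha p(t))](s)$.
\end{proof}

\subsection{Reminder on smooth maps}
Put $L^0_{co}(E,F)=F$ and $L^{n+1}_{co}(E,F)=L_{co}(E,L^n_{co}(E,F))$, where $co$ denotes compact convergence. The space $\Cco(E,F)$ consists of the infinitely G\^ateaux differentiable maps whose derivatives $d^nf:E\to L^n_{co}(E,F)$ are continuous on compact sets. By uniform continuity and the mean value theorem, this amounts to two conditions on the iterated directional derivatives: $d^nf$ is continuous on compact subsets of $E^{n+1}$, and each $d^nf(x)$ lies in $L^n_{co}(E,F)$. The topology is that of compact convergence of each $d^nf$. We omit $F$ when $F=\R$.

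\begin{lemma}\label{chain}
If $f\in\Cco(E,F)$ and $p:T\to E$ is regular, then $f\circ p$ is regular. The map $f\mapsto f\circ p$ is continuous from $\Cco(E)$ to $\OO(T)$.
\end{lemma}
\begin{proof}
Write $p(t+se_i)=p(t)+s\,r(s)$, where $r$ is continuous and $r(0)=\partial_ip(t)$. The difference quotient of $d^nf\circ p$ is the weak integral
\[\int_0^1d^{n+1}f\big(p(t)+us\,r(s)\big)(r(s),\cdot)\,du .\]
For $|s|\le1$ the arguments stay in a compact set, so we may let $s\to0$. With multilinearity, this shows that $\partial^\alpha(f\circ p)$ is the usual finite sum of terms $d^nf(p)(\partial^{\beta_1}p,\dots,\partial^{\beta_n}p)$. Both claims follow.
\end{proof}

Let $\CC$ be a small category of finite products of Fr\'echet spaces and strong duals of Fr\'echet--Schwartz spaces. We assume that it contains the spaces $\R^n$ and is stable under finite products. It is classical that each $Y\in\CC$ is complete and bornological, and that its compact sets are small in the sense of case $\rho$ (see \cite{Jar,Meise}).

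\begin{lemma}[Case $\rho$]\label{small}
A conveniently smooth map $f:E\to F$ between Mackey-complete spaces is continuous on small sets and sends them to small sets. For $Y\in\CC$, the space $\Cco(Y,F)$ consists of all conveniently smooth maps, and $\Cco(Y)$ is complete.
\end{lemma}
\begin{proof}
Let $A$ be compact in $E_B$. We may take $A$ convex and $B$ closed. Suppose that $D=\{df(x)h:x\in A,\ h\in B\}$ is unbounded. Then $|\ell(df(x_n)h_n)|\ge4^n$ for some $\ell\in F'$, $x_n\in A$ and $h_n\in B$. After extraction, $\|x_n-x\|_B\le2^{-n}$. By (C2), a smooth curve passes through $(x_n,2^{-n}h_n)$ at time $1/n$. Along it $\ell\circ df$ is unbounded near $0$, contradicting (C3). So $D$ is bounded. Hence $f$ is Lipschitz from $A\subset E_B$ to $F_{B_1}$, where $B_1$ is the closed disked hull of $D$ and one point of $f(A)$.

If $f$ is conveniently smooth on $Y$, it follows that each $d^nf$ is continuous on compact sets. A linear map on $Y$ that is bounded on compact sets is continuous, so $d^nf(y)\in L^n_{co}(Y,F)$ by induction. Thus $f\in\Cco(Y,F)$, and Lemma~\ref{chain} gives the converse. By the same lemma, the pointwise limit of a Cauchy net in $\Cco(Y)$ is conveniently smooth. Restriction to finite-dimensional subspaces shows that its derivatives are the limits of the derivatives.
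\end{proof}

The space $C^\infty_\CC(E,F)$ consists of the maps $f$ such that $f\circ c\in\Cco(Y,F)$ for all $Y\in\CC$ and $c\in\Cco(Y,E)$. It has the initial topology for the maps $f\mapsto f\circ c$. By Lemma~\ref{small}, for Mackey-complete $E$ and $F$ its elements are the conveniently smooth maps. Once $\Cref$ is known to be monoidal closed, $C^\infty_{\Cref}(E,F)$ is defined by requiring $d^nf\in C^\infty_\CC(E,E^{\otimes n}\multimap F)$ for all $n\ge0$. It has the initial topology for the maps $d^n$.

\subsection{Reminder on the reflexive spaces of \cite{DK}}
In case $k$, put $G^\perp=\widehat{(\widehat G)'_c}$. A lcs $E$ belongs to $\kref$ if it is $k$-quasi-complete and $E=(E^\perp)'_c$.

In case $\rho$, let $\Sch(H)$ be $H$ with the initial topology for its continuous linear maps into complete Schwartz spaces. This is the associated Schwartz topology. Define $\Sch_\CC(H)$ in the same way with the targets $\Cco(Y)$, $Y\in\CC$. Let $\tau$ be $\Sch$ or $\Sch_\CC$. It is a functor, it does not change the dual, and its targets are complete and include the spaces $\OO(\R^n)$. The dual $G^\perp$ is the Mackey-completion of $\Sch\big((\widehat{\Sch(G)})'_c\big)$, respectively of $\Sch_\CC\big((\widehat G)'_\mu\big)$. The categories $\rref$ and $\Cref$ consist of the spaces with $E=E^{\perp\perp}$. In a Schwartz space, weakly compact disks are precompact and complete, hence compact. So for both choices of $\tau$,
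\[G^\perp=\widehat{\tau(G'_\mu)}\qquad\text{when $G$ is Mackey-complete.}\]

In all cases, morphisms are continuous linear maps. Taking topological duals in the defining equality gives $E'=E^\perp$, by the Mackey--Arens theorem. The definitions therefore reduce to:
\begin{equation}\label{ref}
E\in\Rf\iff E,\ E'_c\text{ are $\KK$-complete and }
\begin{cases}E=(E'_c)'_c&\text{in case }k,\\ E=\tau(E_\mu)&\text{in case }\rho.\end{cases}
\end{equation}

\begin{lemma}\label{equi}
Let $E\in\Rf$. Every equicontinuous subset of $E'$ lies in a small subset of $E'_c$. If $q:T\to E'_c$ is regular and $C\subset T$ is compact, then $q(C)$ is equicontinuous.
\end{lemma}
\begin{proof}
Case $k$ is clear from \eqref{ref}. The topology $\Sch(E_\mu)$ is that of uniform convergence on sequences that tend to $0$ in some $E'_B$, with $B$ a weakly compact disk \cite[10.4.4]{Jar}. These sequences lie in small sets. A continuous linear map $E_\mu\to\Cco(Y)$ has the form $x\mapsto\langle x,c(\cdot)\rangle$, where $c:Y\to E'$ is conveniently smooth by (C1). The seminorms it induces are suprema over the sets $d^nc(K^{n+1})$ with $K$ compact, and these sets are small by Lemma~\ref{small}. Finally, by Lemma~\ref{regular}(b), $q$ defines a continuous linear map from $E_\mu$ to $\OO(T)$, which is one of the targets defining $\tau$.
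\end{proof}

\section{The $*$-autonomous category of reflexive dualized sets}\label{sec:star}

\subsection{Dualized sets and their duals}
A \emph{smooth set} is a set $X$ with a family of maps from test spaces, called \emph{plots}, which contains the constant maps and is stable under reparametrization.\footnote{In case $k$, fix a universe containing the spaces under consideration, so that these families are sets.} A map is \emph{smooth} if it preserves plots. The plots of $\R$ are the elements of the spaces $\OO(T)$. The plots of a product are the pairs of plots, and those of a subset are the plots with values in it.

Let $\OO(X)$ be the space of smooth functions $X\to\R$. We call $q:T\to\OO(X)$ a plot if $(s,t)\mapsto q(t)(p(s))$ lies in $\OO(S\times T)$ for every plot $p:S\to X$. Projections and diagonals are reparametrizations, so we have the \emph{exponential law}: a function on $X\times Y$ is smooth iff it defines a smooth map $Y\to\OO(X)$.

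For a plot $q$ of $\OO(X)$ and a distribution $\nu$, put $\nu(q)(x)=\nu_t\,q(t)(x)$. By \eqref{F}, $\nu(q)\in\OO(X)$. More generally, applying a distribution in some variables of a plot gives a plot in the other variables.

\begin{definition}
A linear subspace of $\OO(X)$ is \emph{stable} if it contains $\nu(q)$ whenever it contains the values of the plot $q$. A \emph{dualized set} is a smooth set $X$ together with a stable subspace $X'\subset\OO(X)$. A \emph{morphism} $f:X\to Y$ is a smooth map with $Y'\circ f\subset X'$. This defines a category $\Ds$.
\end{definition}

Stable subspaces are preserved by intersections, and by inverse images under the maps $\phi\mapsto\phi\circ f$ with $f$ smooth. Let $X\boxtimes Y$ be the smooth set $X\times Y$ with
\[(X\boxtimes Y)'=\{\phi\in\OO(X\times Y):\ \phi(\cdot,y)\in X'\text{ and }\phi(x,\cdot)\in Y'\text{ for all }x,y\}.\]
This makes $\Ds$ symmetric monoidal, with the structure maps of the product of sets. The unit $1$ is a point with $1'=\R$.

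\begin{definition}
Let $\delta:X\to\OO(X')$ be the smooth map given by $\delta_x(v)=v(x)$. Let $X''$ be the smallest stable subspace of $\OO(X')$ containing $\delta(X)$. The \emph{dual} of $X$ is the dualized set $X^*=(X',X'')$. We call $X$ \emph{reflexive} if $\delta:X\to X''$ is an isomorphism of smooth sets, and write $\RR\subset\Ds$ for the full subcategory of reflexive objects.
\end{definition}

\begin{theorem}\label{duality}
For all dualized sets $X$ and $Y$:
\begin{enumerate}
\item $X^*$ is reflexive;
\item currying gives $\Ds(Y,X^*)=(X\boxtimes Y)'$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Consider the linear functions $z\in\OO(X')$ such that $z(\nu(q))=\nu(z\circ q)$ for all plots $q$ of $X'$ and all distributions $\nu$. They form a subspace containing $\delta(X)$. This subspace is stable: if a plot $r$ takes its values there, then $\mu(r)$ is linear, and \eqref{F} gives
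\[\mu(r)(\nu(q))=\mu_s\nu_t\,r(s)(q(t))=\nu_t\mu_s\,r(s)(q(t))=\nu(\mu(r)\circ q).\]
It therefore contains $X''$. In other words, the evaluation map $X'\to\OO(X'')$ is linear and commutes with distributions. This map is smooth and has the smooth left inverse $\phi\mapsto\phi\circ\delta$. So it is an isomorphism of smooth sets onto its image, and the image is stable. The image is thus $X'''$.

(2) By the exponential law, $(X\boxtimes Y)'$ consists of the smooth maps $g:Y\to X'$ such that $z\circ g\in Y'$ for all $z\in\delta(X)$. The functions $z$ with $z\circ g\in Y'$ form a stable subspace, so this condition extends to all $z\in X''$.
\end{proof}

It follows that $\delta:X\to X^{**}$ is a morphism, and is an isomorphism when $X$ is reflexive. A reflexive object $E=E''$ is a vector space with smooth operations, and $E'$ is a separating space of linear forms on it. Distributions can be applied to its plots. Morphisms of $\RR$ are linear and commute with distributions, as one sees by composing with linear forms.

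\subsection{The $*$-autonomous structure}

\begin{theorem}\label{star}
For $G\in\RR$, restriction along $\delta$ gives bijections
\begin{equation}\label{univ}
\Ds(X^{**},G)\cong\Ds(X,G),\qquad \Ds(X^{**}\boxtimes Y,G)\cong\Ds(X\boxtimes Y,G).
\end{equation}
The category $\RR$ is complete, cocomplete and $*$-autonomous, with
\[E\otimes F=(E\boxtimes F)^{**},\qquad E\multimap F=(E\boxtimes F^*)^*,\]
and with unit and dualizing object $\R$. It is additive, and its biproduct is $E\times F$ with dual $E'\oplus F'$.
\end{theorem}
\begin{proof}
Write $G=Z^*$. Theorem~\ref{duality} gives
\[\Ds(X^{**},Z^*)=\Ds(Z,X^{***})=\Ds(Z,X^*)=\Ds(X,Z^*),\]
and the composite is restriction along $\delta$. It also gives
\begin{equation}\label{closed}
\Ds(X\boxtimes Y,Z^*)=(X\boxtimes Y\boxtimes Z)'=\Ds\big(X,(Y\boxtimes Z)^*\big).
\end{equation}
Together these prove \eqref{univ}.

The monoidal structure now follows as in Day's reflection theorem \cite{Day}. By \eqref{univ}, every bracketing of $E_1\otimes\dots\otimes E_n$ represents the functor $\Ds(E_1\boxtimes\dots\boxtimes E_n,-)$ on $\RR$. This provides associators, symmetries and unitors, with unit $1^{**}=\R$. They are coherent because morphisms are determined by their values on elementary tensors. Equation \eqref{closed} gives the internal Hom. We have $E\multimap\R\cong(E\boxtimes1)^*=E^*$, and the canonical map to the bidual is the isomorphism $\delta$.

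A diagram $(X_i)$ in $\Ds$ has a colimit. Take the colimit of sets, the plots coming from some $X_i$, and the functions whose pullback to each $X_i$ lies in $X_i'$. By \eqref{univ}, $\RR$ is reflective in $\Ds$, hence cocomplete. It is complete by self-duality.

The product $(E^*\sqcup F^*)^*$ is the smooth set $E\times F$. Its dual is $E'\oplus F'$, since restriction to the two axes shows that this space is stable. Hom sets are vector spaces, and composition and $\otimes$ are bilinear, so this product is a biproduct.
\end{proof}

\section{Comparison with $k$-reflexive and $\rho$-reflexive spaces}

\subsection{Objects and morphisms}

\begin{lemma}\label{plottop}
Give $E\in\RR$ the topology of uniform convergence on the sets $q(C)$, where $q:T\to E'$ is a plot and $C\subset T$ is compact. Then the topological dual is $E'$, the plots are the regular maps, and $E$ is Mackey-complete. The morphisms of $\RR$ are the continuous linear maps.
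\end{lemma}
\begin{proof}
Constants are plots, so the elements of $E'$ are continuous. By the Hahn--Banach and Riesz theorems, a continuous linear form is a finite sum of integrals $\int_Cq\,dm$. It lies in $E'$ by stability.

If $p$ is a plot, so is $\partial^\alpha p$. Then $\langle\partial^\alpha p,q\rangle$ is jointly continuous for each plot $q$, which means that $\partial^\alpha p$ is continuous. Conversely, each plot $q$ defines a continuous map $E\to\OO(T)$, because its derivatives are plots. So regular maps are plots by Lemma~\ref{regular}(c) and reflexivity.

A smooth curve $c$ is therefore a plot, and has the antiderivative $s\mapsto s\int_0^1c(us)\,du$. Now (C1) gives Mackey-completeness.

The transpose of a morphism is smooth, so it preserves the sets $q(C)$, and the morphism is continuous. Conversely, continuous linear maps preserve regular maps and continuous linear forms.
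\end{proof}

\begin{proposition}\label{objects}
$\RR$ is isomorphic to $\kref$ in case $k$. It is isomorphic to $\rref$ and to each $\Cref$ in case $\rho$. Plots correspond to regular maps, and $E^*$ corresponds to $E^\perp$.
\end{proposition}
\begin{proof}
\step{1}{From $\RR$ to $\Rf$.}
In case $\rho$, both $E$ and $E'$ are Mackey-complete by Lemma~\ref{plottop}, so $\tau(E_\mu)\in\Rf$ by \eqref{ref}. By Lemma~\ref{regular}(a), the plots are the scalarly smooth maps. Hence the morphisms are the weakly continuous linear maps. These are also the continuous linear maps for the topologies $\tau(E_\mu)$.

In case $k$, use the topology of Lemma~\ref{plottop}. The sets $q(C)$ are then the compact subsets of $E^*$. Let $K\subset E$ be compact, so that its inclusion is a plot. The map $m\mapsto\int_Kx\,dm(x)$ sends the weak$^*$ compact unit ball of measures on $K$ onto a disk containing $K$. This map is continuous, because each $q(C)$ restricts to a norm compact subset of $C(K)$. So $E$ is $k$-quasi-complete, and so is $E^*$. Each is then the Arens dual $(\cdot)'_c$ of the other, and \eqref{ref} holds.

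\step{2}{From $\Rf$ to $\RR$.}
Let $E\in\Rf$ and $F=E^\perp$, and take the regular maps as plots of $E$. A regular map into $F$ is a plot of $\OO(E)$, by Lemmas~\ref{equi} and~\ref{regular}(c). Conversely, let $q$ be a plot of $\OO(E)$ with values in $F$. By Lemma~\ref{regular}(a), its derivatives exist in $F$, and in case $\rho$ it is regular. In case $k$, pairing $\partial^\alpha q$ with the inclusions of the compact subsets of $E$ shows that $\partial^\alpha q$ is continuous.

Thus the plots of $F\subset\OO(E)$ are its regular maps, and $F$ is stable by Lemma~\ref{regular}(b). The same holds with $E$ and $F$ exchanged, so $(E,F)$ is reflexive. The two constructions are mutually inverse.
\end{proof}

From now on we identify $\RR$ with $\Rf$. \emph{Smooth maps send small sets to small sets and are continuous on them.} In case $k$, this holds because the inclusion of a compact set is a plot. In case $\rho$, smooth means conveniently smooth by (C3), and Lemma~\ref{small} applies.

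\subsection{Computing a dual}
The next lemma identifies all the connectives.

\begin{lemma}\label{compare}
Let $X$ be a dualized set, and let $G$ be the space $X'$ with a locally convex topology. Assume that:
\begin{itemize}
\item[(a)] it is the topology of uniform convergence on a family of sets, each contained in a small subset of $X^{**}$;
\item[(b)] for each plot $p:S\to X$, the map $v\mapsto v\circ p$ is continuous from $G$ to $\OO(S)$.
\end{itemize}
Then $G$ is $\KK$-complete and $G^\perp=X^{**}$.
\end{lemma}
\begin{proof}
Put $V=X^*$ and $L=X^{**}$. We have $\delta(X)\subset G'$ by (b), and $G'\subset L$ by (a) and the Mackey--Arens theorem. As $G'$ separates $V$, it is dense in $L$. By (b) and Lemma~\ref{regular}(c), regular maps into $G$ are plots of $V$.

\step{1}{A $\KK$-complete subspace $M\subset\widetilde L$ containing $G'$ contains $L$.}
By Lemma~\ref{regular}(a),(b) applied to $M$, the space $M\cap L$ is stable. It contains $\delta(X)$, so it equals $L$.

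\smallskip
Since $L$ is $\KK$-complete, it now suffices to show that $G$ is $\KK$-complete and that $L$ induces on $G'$ the topology $G'_c$, respectively $\tau(G'_\mu)$.

\step{2}{Case $k$.}
By (a), the identity $V\to G$ is continuous. The inclusion of a compact subset of $G$ is a plot of $V$. So $G$ and $V$ have the same compact sets. Hence $G$ is $k$-quasi-complete, and $G'_c$ is a topological subspace of $V'_c=L$.

\step{3}{Case $\rho$.}
Each $z\in L$ is smooth along the smooth curves of $G$, so it is bounded on $G$ by (C2). Hence $G$ and $V$ have the same bounded sets, and $G$ is Mackey-complete.

Let $C$ be a $\sigma(G,G')$-compact disk. By the Banach--Steinhaus theorem, bounded subsets of $L$ are uniformly bounded on $C$. So the $z\in L$ whose restriction to $C$ is $\sigma(G,G')$-continuous form a subspace closed under Mackey limits. This subspace is Mackey-complete and contains $G'$, so it equals $L$ by Step~1. Thus $C$ is $\sigma(V,L)$-compact.

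It follows that $G'_\mu$ is a dense topological subspace of $L_\mu$. The two spaces then have the same continuous linear maps into complete spaces. So $\tau(G'_\mu)$ is a topological subspace of $\tau(L_\mu)=L$.
\end{proof}

\subsection{The $\varepsilon$-product}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Theorem~\ref{star} and Proposition~\ref{objects} give the categorical structure and the isomorphisms. We identify the tensor product.

Let $E,F\in\Rf$. The topology $(E^*)'_c$ on $E$ has dual $E'$. It is the topology of $E$ in case $k$, and it is finer in case $\rho$ by Lemma~\ref{equi}. Hence, as vector spaces,
\[E^*\varepsilon F^*=\RR(E,F^*)=(E\boxtimes F)'.\]
The topology is that of uniform convergence on the sets $\delta(A\times B)$, with $A\subset E$ and $B\subset F$ equicontinuous. Condition (a) of Lemma~\ref{compare} holds because $A$ and $B$ lie in small sets and $\delta$ is smooth. Condition (b) follows from Leibniz's rule and the second part of Lemma~\ref{equi}. So $(E^*\varepsilon F^*)^\perp=E\otimes F$. The formula for $E\multimap F=(E\otimes F^*)^*$ follows.

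Finally, $\prod E_i$ and $\bigoplus E_i^*$ are dual to each other, and bounded subsets of the sum lie in finite subsums. So both spaces are $\KK$-complete, and in case $k$ each is the Arens dual of the other. In case $\rho$, the same fact gives $(\prod E_i)_\mu=\prod(E_i)_\mu$. Moreover $\tau$ commutes with products, since a continuous seminorm on a product depends on finitely many coordinates. We conclude by \eqref{ref}.
\end{proof}

\part{Models of LL and DiLL}

\section{Exponentials and codereliction}\label{sec:dill}

\subsection{Derivatives}
For a smooth map $f:E\to F$ between objects of $\RR$, put $df(x)h=\partial_t|_{0}\,f(x+th)\in F$. By \eqref{F}, $df$ is smooth on $E\times E$. Calculus in finitely many variables shows that $d^nf(x)$ is multilinear and symmetric.

The chain rule also holds. For a plot $c:\R\to E$, write $c(t)=c(0)+t\,c_1(t)$, where $c_1(t)=\int_0^1c'(ut)\,du$ is a plot. The plot $g(s,t)=f(c(0)+s\,c_1(t))$ is constant on $s=0$. Hence
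\[(f\circ c)'(0)=\partial_t|_0\,g(t,t)=\partial_sg(0,0)=df(c(0))\,c'(0).\]

\subsection{Two Seely categories}
For $E\in\RR$, we define two dualized sets with underlying smooth set $E$:
\[E_\infty'=\OO(E),\qquad E_\partial'=\{f\in\OO(E):df(x)\in E'\text{ for all }x\in E\}.\]
The space $E'_\partial$ is stable. Indeed, if $q$ is a plot with values in it, then $t\mapsto d(q(t))(x)$ is a plot of $E'$, and $d(\nu(q))(x)=\nu_t\,d(q(t))(x)$ by \eqref{F}. Let $\bullet$ stand for $\infty$ or $\partial$.

\begin{lemma}\label{exp}
Let $E,F\in\RR$.
\begin{enumerate}
\item $\Ds(E_\bullet,F)=\Ds(E_\bullet,F_\bullet)$. For $\bullet=\infty$ this is the set of smooth maps. For $\bullet=\partial$ it is the set of smooth maps $f$ such that every $df(x)$ is a morphism of $\RR$.
\item $(E\times F)_\bullet=E_\bullet\boxtimes F_\bullet$ and $0_\bullet=1$.
\item If $f\in\Ds(E_\partial,F)$, then $d^nf\in\Ds(E_\partial,E^{\otimes n}\multimap F)$ for all $n$.
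\end{enumerate}
\end{lemma}
\begin{proof}
The case $\bullet=\infty$ is trivial, so let $\bullet=\partial$.

(1) The description of $\Ds(E_\partial,F)$ follows from $d(\ell\circ f)(x)=\ell\circ df(x)$ for $\ell\in F'$. For such an $f$ and for $g\in F_\partial'$, we have $d(g\circ f)(x)=dg(f(x))\circ df(x)\in E'$. The reverse inclusion holds because $F'\subset F'_\partial$.

(2) The form $df(x,y)$ is the sum of the two partial derivatives, and $(E\times F)'=E'\oplus F'$.

(3) By the exponential law, $df$ is a smooth map into $E\multimap F$. Its derivatives therefore lie in $E\multimap F$, so $d^2f(x)$ is a morphism in one of its two variables. By symmetry it is a morphism in the other. Thus $d^2f(x)\in\Ds(E\boxtimes E,F)=\RR(E,E\multimap F)$, and $df\in\Ds(E_\partial,E\multimap F)$. Now iterate.
\end{proof}

\begin{theorem}\label{seely}
With $\oc E=(E_\bullet)^{**}$, the category $\RR$ is a Seely category. Its Kleisli maps are those of Lemma~\ref{exp}(1).
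\end{theorem}
\begin{proof}
By \eqref{univ} and Lemma~\ref{exp}(1), $\RR(\oc E,F)\cong\Ds(E_\bullet,F_\bullet)$. So $E_\bullet\mapsto\oc E$ is left adjoint to $F\mapsto F_\bullet$, with unit $\delta$. We get a comonad with the stated Kleisli category, given by
\[\oc u(\delta_x)=\delta_{u(x)},\qquad\mathsf d(\delta_x)=x,\qquad\mathsf p(\delta_x)=\delta_{\delta_x}.\]
By \eqref{univ} and Lemma~\ref{exp}(2), we have $\oc0=\R$, and $\delta_x\otimes\delta_y\mapsto\delta_{(x,y)}$ defines an isomorphism $\oc E\otimes\oc F\cong\oc(E\times F)$.

By \eqref{univ} again, morphisms out of $\oc E_1\otimes\dots\otimes\oc E_n$ are determined by their values on tensor products of Dirac masses. So these isomorphisms are natural and make $\oc$ a strong symmetric monoidal functor. The remaining axiom of a Seely category \cite{Mel} compares two maps $\oc E\otimes\oc F\to\oc(\oc E\times\oc F)$. Both send $\delta_x\otimes\delta_y$ to $\delta_{(\delta_x,\delta_y)}$.
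\end{proof}

\subsection{A model of DiLL}
The Seely structure and the biproducts induce weakening, contraction, their duals, and a map $\mathsf m:\oc E\otimes\oc F\to\oc(E\otimes F)$. On Dirac masses they read
\begin{gather*}
\mathsf w(\delta_x)=1,\qquad\mathsf c(\delta_x)=\delta_x\otimes\delta_x,\qquad\mathsf m(\delta_x\otimes\delta_y)=\delta_{x\otimes y},\\
\cw(1)=\delta_0,\qquad\cc(\delta_x\otimes\delta_y)=\delta_{x+y}.
\end{gather*}
Following \cite{Fio,Ehr} and \cite[\S7.1]{DK}, a model of DiLL further requires a natural transformation $\cd:E\to\oc E$ such that
\begin{gather*}
\mathsf w\cd=0,\qquad\mathsf d\cd=\mathrm{id},\qquad\mathsf c\cd=\cd\otimes\cw+\cw\otimes\cd,\\
\mathsf m(\cd\otimes\mathrm{id})=\cd(\mathrm{id}\otimes\mathsf d),\qquad\mathsf p\cd=\cc(\mathsf p\cw\otimes\cd\cd).
\end{gather*}

\begin{theorem}\label{dill}
With $\oc E=(E_\partial)^{**}$ and $\cd=d\delta(0)$, the category $\RR$ is a model of DiLL.
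\end{theorem}
\begin{proof}
Since $\delta\in\Ds(E_\partial,\oc E)$, its derivative $\cd$ is a morphism by Lemma~\ref{exp}(1). Write $\partial$ for $\partial_t|_0$, so that $\cd h=\partial\,\delta_{th}$. Morphisms commute with $\partial$, which gives
\begin{align*}
\oc u(\cd h)&=\partial\,\delta_{tu(h)}=\cd(u(h)),\qquad
\mathsf w(\cd h)=\partial\,1=0,\qquad \mathsf d(\cd h)=\partial(th)=h,\\
\mathsf c(\cd h)&=\partial(\delta_{th}\otimes\delta_{th})=\cd h\otimes\delta_0+\delta_0\otimes\cd h,\\
\mathsf m(\cd h\otimes\delta_y)&=\partial\,\delta_{t(h\otimes y)}=\cd(h\otimes y),\\
\mathsf p(\cd h)&=\partial\,\delta_{\delta_{th}}=\partial\,\delta_{\delta_0+t\cd h}=\cc(\delta_{\delta_0}\otimes\cd\cd h).
\end{align*}
The last line uses the chain rule. By \eqref{univ}, it is enough to check the equation for $\mathsf m$ on the elements $h\otimes\delta_y$.
\end{proof}

\section{Comparison of smooth maps and exponentials}

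In view of Theorems~\ref{seely} and~\ref{dill}, it remains to identify the Kleisli maps and the spaces $\oc E$. The formula for codereliction is $\langle\cd h,f\rangle=df(0)h$, which holds by definition.

\begin{proof}[Proof of Theorem~\ref{main}(2) and (3)]
\step{1}{Case $k$.}
A map $f\in\Cco(E,F)$ is smooth by Lemma~\ref{chain}, and each $df(x)$ is continuous. So $f\in\Ds(E_\partial,F)$.

Conversely, let $f\in\Ds(E_\partial,F)$. Each $d^nf$ is smooth, hence continuous on compact sets. By Lemma~\ref{exp}(3), $d^nf(x)$ lies in $E\multimap(\cdots\multimap(E\multimap F))$. For $H\in\Rf$, the identity $(E\multimap H)\to L_{co}(E,H)$ is continuous, since $\delta$ sends compact subsets of $E\times H^*$ to compact sets. By induction, $d^nf(x)\in L^n_{co}(E,F)$. So $\Ds(E_\partial,F)=\Cco(E,F)$.

Now apply Lemma~\ref{compare} to $X=E_\partial$ and $G=\Cco(E)$. The topology of $G$ is that of uniform convergence on the compact sets $d^n\delta(K^{n+1})$, which is (a). Lemma~\ref{chain} gives (b). Hence $\oc E=\Cco(E)^\perp$.

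\step{2}{Case $\rho$.}
We know that $\Ds(E_\infty,F)=C^\infty_\CC(E,F)$ is the set of conveniently smooth maps. By Lemma~\ref{exp}(1) and (3), $\Ds(E_\partial,F)=C^\infty_{\Cref}(E,F)$.

Apply Lemma~\ref{compare} to $X=E_\infty$ with $G=C^\infty_\CC(E)$, and to $X=E_\partial$ with $G=C^\infty_{\Cref}(E)$. Condition (b) holds because the spaces $\R^n$ belong to $\CC$. For (a), note that the seminorms of $G$ are suprema of
\[\big|\,d^j_y\langle d^nf(c(y)),z\rangle(h_1,\dots,h_j)\,\big|.\]
Here $c:Y\to E$ is conveniently smooth with $Y\in\CC$, the points $y,h_i$ range over a compact set $K\subset Y$, and $z$ ranges over an equicontinuous set $A\subset E^{\otimes n}$. For $X=E_\infty$ only $n=0$ occurs.

By Lemma~\ref{exp}(3), $\Phi(x,z)=d^n\delta(x)(z)$ is a smooth map $E\times E^{\otimes n}\to\oc E$. It satisfies $\langle\Phi(x,z),f\rangle=\langle d^nf(x),z\rangle$, since both sides are morphisms in $z$ that agree on elementary tensors. So the seminorm is a supremum over the image of $K^{j+1}\times A$ under the conveniently smooth map
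\[(y,h,z)\mapsto d^j_y\,\Phi(c(y),z)(h).\]
This image lies in a small set, by Lemmas~\ref{equi} and~\ref{small}. Hence $\oc E=G^\perp$ in both cases.
\end{proof}

\begin{remark}
The proof shows that, as dual pairs, the exponentials of Theorem~\ref{main}(2) do not depend on $\CC$. This also follows from the theorem itself, by uniqueness of left adjoints. It contradicts the remark closing \S6.4 of the arXiv version of \cite{DK}, which asserts that finite-dimensional spaces and Banach spaces give different exponentials. That remark is not part of the theorems reproved here.
\end{remark}

\section{Conclusion}
The models of \cite{DK} are two instances of one construction, and they differ only in the choice of test spaces. Their logical structure comes from Theorem~\ref{duality} and the chain rule. The Arens, Schwartz and nuclear topologies enter only afterwards, to present the reflexive objects as locally convex spaces. Sections~\ref{sec:star} and~\ref{sec:dill} apply unchanged to any class $\KK$ of nonempty compact spaces that contains a point and is stable under finite products. It would be interesting to describe the models given by other classes, such as the metrizable compact spaces.

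\section{Appendix: the dialogue categories}
In \cite{DK}, the reflexive spaces also appear as the continuation category of a dialogue category in the sense of \cite{MT}. This description follows from Lemma~\ref{compare}. Let $\mathbf C$ be the category of $\KK$-complete spaces, restricted in case $\rho$ to those with $G=\tau(G)$.

\begin{proposition}
$(\mathbf C^{op},\varepsilon,\perp)$ is a dialogue category. Its continuation monad is idempotent and commutative, and its continuation category is equivalent to $\Rf$.
\end{proposition}
\begin{proof}
\step{1}{Duals.}
For $G\in\mathbf C$, let $X_G$ be the set $G'$, with plots the maps $p:S\to G'$ for which $v\mapsto\langle p,v\rangle$ is continuous from $G$ to $\OO(S)$. In case $k$, the inclusion of a weakly compact equicontinuous set is a plot. As in Step~2 of Proposition~\ref{objects}, the plots of $G\subset\OO(X_G)$ are its regular maps, and $G$ is stable. Put $X_G'=G$.

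The identity $X_G^*\to G$ is continuous. In case $k$ this follows from the plots just mentioned. In case $\rho$ it follows from $G'\subset X''_G$ and the functoriality of $\tau$. With Lemma~\ref{equi}, this gives (a) of Lemma~\ref{compare}, and (b) holds by construction. So $G^\perp=X_G^{**}$ and $G^{\perp\perp}=X_G^*$.

For $E\in\Rf$, Theorem~\ref{duality}(2) gives $L(E,G)=\RR(E,X_G^*)$. Thus the identity $G^{\perp\perp}\to G$ is a coreflection onto $\Rf$. This proves idempotency and the equivalence of categories.

\step{2}{The $\varepsilon$-product.}
Let $A,B\in\mathbf C$. In case $\rho$, bounded subsets of $A$ are precompact by (a), so $A'_c=A'_\mu$. Extension to the completion gives, in both cases,
\[A\varepsilon B=L(A^\perp,B)=(X_A\boxtimes X_B)'.\]
Lemma~\ref{compare} applies as in the proof of Theorem~\ref{main}(1). So $A\varepsilon B$ is $\KK$-complete and $(A\varepsilon B)^\perp=A^\perp\otimes B^\perp$.

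In case $\rho$, the topology of $A\varepsilon B$ is initial for maps into products $Z_1\varepsilon Z_2$ of targets of $\tau$. Such a product is a Schwartz space \cite[16.4.3]{Jar}, respectively a topological subspace of $\Cco(Y_1\times Y_2)$. Hence $A\varepsilon B\in\mathbf C$.

Each bracketing of $A\varepsilon B\varepsilon C$ is therefore $(A^\perp\otimes B^\perp\otimes C^\perp)'$, with uniform convergence on tensor products of equicontinuous sets. So $\varepsilon$ inherits the symmetric monoidal structure of $\otimes$. The same vector space equals $\mathbf C(C^\perp,A\varepsilon B)$, and permuting its three factors gives the coherent bijections of a tensorial negation.

Finally, consider the two maps $(A\varepsilon B)^{\perp\perp}\to A^{\perp\perp}\varepsilon B^{\perp\perp}$ built from the strengths. By the unit laws, both become the coreflection after composition with the injection into $A\varepsilon B$. So they are equal, and the monad is commutative.
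\end{proof}

\end{document}
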